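\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{lemmaA}{Lemma A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}_1}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tU}{\widetilde U}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Global well-posedness for the inertial Qian--Sheng model]
{A short proof of global well-posedness\\ for the inertial Qian--Sheng model\\ of liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nematic liquid crystals, Navier--Stokes equations, global well-posedness}

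\begin{document}

\begin{abstract}
We give a short proof of the theorem of De Anna and Zarnescu on global strong solutions of the inertial Qian--Sheng model with small data in $H^s$, $s>d/2$. Written as a first-order system, the model consists of a transport term, a dissipative linear operator with constant coefficients, and a polynomial remainder that is estimated in one step. Neither the nonlinear energy law nor a compactness argument is needed. The proof works when the viscosities satisfy $4\beta_4\mu_1+\mu_2\tilde\mu_2>0$, and we show that this condition is necessary for the global estimate.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the model of Qian and Sheng \cite{QS} for the flow of a nematic liquid crystal, with the rotational inertia of the molecules retained. The unknowns are a velocity $v$, a pressure $p$ and an order tensor $Q$. They are defined on $\R_+\times\R^d$, and $Q$ takes values in the space $S_0^{(d)}$ of symmetric traceless $d\times d$ matrices. In the form given in \cite{DZ}, the equations read
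\begin{align}
\dot v+\nabla p-\frac{\beta_4}{2}\Delta v
&=\nabla\cdot\Big(-L\nabla Q\odot\nabla Q+\beta_1Q\tr(QA)+\beta_5AQ+\beta_6QA\Big)\notag\\
&\quad+\nabla\cdot\Big(\frac{\mu_2}{2}\big(\dot Q-[\Omega,Q]\big)+\mu_1\big[Q,\dot Q-[\Omega,Q]\big]\Big),\label{eq:v}\\
\nabla\cdot v&=0,\label{eq:div}\\
J\ddot Q+\mu_1\dot Q
&=L\Delta Q-aQ+b\Big(Q^2-\frac{|Q|^2}{d}I_d\Big)-c|Q|^2Q+\frac{\tilde\mu_2}{2}A+\mu_1[\Omega,Q].\label{eq:Q}
\end{align}
Each dot stands for the material derivative $\partial_t+v\cdot\nabla$, and $[\cdot,\cdot]$ is the commutator of matrices. Moreover $A_{ij}=\frac12(v_{i,j}+v_{j,i})$, $\Omega_{ij}=\frac12(v_{i,j}-v_{j,i})$ and $(\nabla Q\odot\nabla Q)_{ij}=Q_{,i}:Q_{,j}$.

De Anna and Zarnescu \cite[Theorem 1.2]{DZ} proved that small data in $H^s$, for any real $s>d/2$, generate a unique global strong solution. They assume that $a>0$, that $J$ is small and that $\mu_1$ and $\beta_4$ are large. Jiang, Luo, Ma and Tang \cite[Theorem 1.3]{JLMT} later removed the smallness of $J$ and the relation $\beta_5+\beta_6=0$ used in \cite{DZ}. They replaced the largeness of the viscosities by $(\tilde\mu_2-\mu_2)^2<8\beta_4\mu_1$, but their result requires an integer $s>d/2+1$. See also \cite{LM} for an approach through the low Mach number limit. Our aim is to prove the theorem of \cite{DZ}, at its original regularity, by a much shorter argument.

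\subsection{Physical aspects}

The constant $J$ is the inertial density, $L$ is the elastic constant, and $a,b,c$ are the coefficients of the Landau--de Gennes bulk potential. For $a>0$ the isotropic state $Q=0$ is a strict local minimum of this potential. The remaining constants are viscosities: $\beta_4$ is the Newtonian one, $\mu_1$ is the rotational one, and $\mu_2,\tilde\mu_2$ couple the strain to the motion of $Q$. Both conventions $\tilde\mu_2=\pm\mu_2$ occur in the literature (see \cite[Section 1.1]{DZ}), so we treat $\mu_2$ and $\tilde\mu_2$ as independent.

An oscillation of $Q$ drives a flow, which acts back on $Q$. We will see in Section~\ref{sec:shear} that, for short shear waves, this changes the friction coefficient $\mu_1$ into $\mu_1+\mu_2\tilde\mu_2/(4\beta_4)$. We assume that this effective friction is positive:
\begin{equation}\label{cond}
4\beta_4\mu_1+\mu_2\tilde\mu_2>0.
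\end{equation}
For $\tilde\mu_2=-\mu_2$ this inequality is among the conditions for energy dissipation used by Li and Wang \cite{LW}.

\subsection{Main results}

By a \emph{strong solution} on $[0,T]$ we mean a pair $(v,Q)$ such that
\[
v,\dot Q\in L^\infty(0,T;H^s),\qquad \nabla v\in L^2(0,T;H^s),\qquad Q\in L^\infty(0,T;H^{s+1}),
\]
and \eqref{eq:v}--\eqref{eq:Q} hold in the sense of distributions for some pressure. We check in Section~\ref{sec:linear} that $v$, $Q$ and $\dot Q$ are then continuous in time with values in $L^2$, so that initial values make sense.

\begin{theorem}\label{thm:main}
{\bf [Global strong solutions for small data]}
Let $d\geq2$ and $s>d/2$. Assume that $a,J,L,\beta_4,\mu_1>0$ and that \eqref{cond} holds, the coefficients being otherwise arbitrary real numbers. There are $\varepsilon_0,C>0$, depending only on $d$, $s$ and the coefficients, with the following property.

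Let $v_0$ be divergence-free, let $Q_0$ and $\dot Q_0$ take values in $S_0^{(d)}$, and suppose that
\[
\eta_0:=\|v_0\|_{H^s}+\|Q_0\|_{H^{s+1}}+\|\dot Q_0\|_{H^s}<\varepsilon_0 .
\]
Then \eqref{eq:v}--\eqref{eq:Q} has a global strong solution with these data, and
\begin{equation}\label{bound}
\begin{aligned}
&\|v\|_{L^\infty(\R_+;H^s)}+\|Q\|_{L^\infty(\R_+;H^{s+1})}+\|\dot Q\|_{L^\infty(\R_+;H^s)}\\
&\qquad+\|\nabla v\|_{L^2(\R_+;H^s)}+\|Q\|_{L^2(\R_+;H^{s+1})}+\|\dot Q\|_{L^2(\R_+;H^s)}\leq C\eta_0 .
\end{aligned}
\end{equation}
Every strong solution on an interval $[0,T]$ with the same data, whatever its size, coincides with this one.
\end{theorem}

The theorem in \cite{DZ} has the same conclusion for $d=2,3$, under the assumptions $a,J,L,\beta_1,\mu_1>0$ and
\[
J<J_0(\bar\mu_1,a,b,c),\qquad \mu_1>\bar\mu_1(a,b,c),\qquad \beta_4>\tilde C_d(\tilde\mu_2,\beta_5,\beta_6,\mu_2)>0,
\]
for certain computable thresholds. Theorem~\ref{thm:main} gives that statement with $\bar\mu_1=1$, $\tilde C_d=1+\frac14|\mu_2\tilde\mu_2|$ and any $J_0$. The condition of \cite{JLMT} also implies \eqref{cond}, because $-4\mu_2\tilde\mu_2\leq(\tilde\mu_2-\mu_2)^2$. In fact no choice of thresholds can reach beyond \eqref{cond}:

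\begin{proposition}\label{prop:sharp}
Let $d\geq 2$, $s>d/2$ and $a,J,L,\beta_4,\mu_1>0$. If \eqref{cond} fails, there are no constants $\varepsilon_0,C>0$ such that all data with $\eta_0<\varepsilon_0$ have a global strong solution satisfying \eqref{bound}.
\end{proposition}

The proof in \cite{DZ} is modelled on the nonlinear energy law. It combines three $H^s$ estimates, each split into an $L^2$ part and a homogeneous part and carried out term by term. It uses the cancellation between the elastic stress and the transport of $Q$, and a separate commutator computation for the product of $\ddot Q$ with $Q$. Existence then follows from the Aubin--Lions lemma, and uniqueness from another term-by-term calculation.

Our observation is that for small data only the \emph{linear} part of the system has to be examined. Put
\begin{equation}\label{UDU}
U=(v,Q,\nabla Q,\dot Q),\qquad DU=(\nabla v,Q,\nabla Q,\dot Q).
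\end{equation}
All components of $U$ are transported by $v$, and the second material derivative no longer appears. In a suitable constant inner product the linear part dissipates exactly $DU$. Apart from transport, the nonlinear terms have the form $B(U)DU$ with $B(0)=0$, and in an energy estimate they are paired with $DU$. They are therefore absorbed all at once, whatever their algebraic form. The same observation gives a one-sided Lipschitz bound in $L^2$, which yields both the convergence of the approximate solutions and uniqueness. Since no cancellation between the two equations is needed at the nonlinear level, we may also give the kinetic energy any weight we like. This is how we reach the full range \eqref{cond}.

The tools are classical. Adding a multiple of $Q$ to the multiplier $\dot Q$ is the usual device for damped waves \cite[Chapter IV]{Temam}. It is used in \cite{DZ}, and is akin to Kawashima's method for hyperbolic--parabolic systems \cite{Kaw}. The commutator estimate is a variant of those of Kato and Ponce \cite{KP} and of Fefferman, McCormick, Robinson and Rodrigo \cite{FMRR}; the latter is also the one used in \cite{DZ}. We include its short proof. The construction by frequency truncation, with a bound in $H^s$ and convergence in $L^2$, follows \cite[Section 3.2]{MB} and \cite{FMRR}.

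\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:linear} contains the first-order system and the energy law of its linear part. Theorem~\ref{thm:main} is proved in Section~\ref{sec:global}, using the Sobolev inequalities of the Appendix. Section~\ref{sec:shear}, which is not needed for the theorem, proves Proposition~\ref{prop:sharp}. Section~\ref{sec:open} lists two questions.

\medskip
\noindent\textbf{Notations and conventions.}
Repeated indices are summed, $f_{,k}=\partial_kf$ and $(\nabla\cdot M)_i=M_{ij,j}$. A colon denotes the Euclidean product of tensors. We write $\jp{\xi}=(1+|\xi|^2)^{1/2}$, denote by $\Lambda^\sigma$ the Fourier multiplier $\jp{\xi}^\sigma$, and set $\|f\|_\sigma=\|\Lambda^\sigma f\|_{L^2}$. The Leray projector is $\LP$. Constants denoted by $C$ or implied by $\lesssim$ depend only on $d$, $s$ and the coefficients. Note that $s>1$. Besides the embedding $H^s\subset L^\infty$, we use
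\begin{gather}
\|fg\|_s\lesssim\|f\|_s\|g\|_s,\qquad
\|fg\|_{s-1}\lesssim\|f\|_s\|g\|_{s-1},\qquad
\|fg\|_0\lesssim\|f\|_1\|g\|_{s-1},\label{prod}\\
\|\Lambda^s(v\cdot\nabla f)-v\cdot\nabla\Lambda^sf\|_0\lesssim\|\nabla v\|_s\|\nabla f\|_{s-1}
\qquad(v,f\in H^\infty),\label{comm}
\end{gather}
which are proved in the Appendix.

\section{First-order form and linear energy law}\label{sec:linear}

Set $R_k=Q_{,k}$ and $P=\dot Q$, so that $U=(v,Q,R,P)$ and $DU=(\nabla v,Q,R,P)$. Equations \eqref{eq:v} and \eqref{eq:Q} become
\begin{equation}\label{sys}
\begin{aligned}
\dot v+\nabla p&=\tfrac{\beta_4}{2}\Delta v+\tfrac{\mu_2}{2}\nabla\cdot P+\nabla\cdot S,\\
\dot Q&=P,\\
\dot R_k&=P_{,k}-v_{j,k}R_j,\\
J\dot P&=LR_{k,k}-aQ-\mu_1P+\tfrac{\tilde\mu_2}{2}A+G,
\end{aligned}
\end{equation}
where the third equation is the gradient of the second, and
\begin{align*}
S&=-LR\odot R+\beta_1Q\tr(QA)+\beta_5AQ+\beta_6QA-\tfrac{\mu_2}{2}[\Omega,Q]+\mu_1\big[Q,P-[\Omega,Q]\big],\\
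G&=b\big(Q^2-\tfrac1d|Q|^2I_d\big)-c|Q|^2Q+\mu_1[\Omega,Q].
\end{align*}
We collect the linear and the nonlinear terms on the right of \eqref{sys} in
\begin{align*}
\cL U&=\Big(\tfrac{\beta_4}{2}\Delta v+\tfrac{\mu_2}{2}\LP\nabla\cdot P,\ \ P,\ \ \nabla P,\ \
J^{-1}\big(LR_{k,k}-aQ-\mu_1P+\tfrac{\tilde\mu_2}{2}A\big)\Big),\\
N(U)&=\big(S,\ \ 0,\ \ (-v_{j,k}R_j)_k,\ \ J^{-1}G\big).
\end{align*}
Each monomial in $N(U)$ is the product of one entry of $DU$ with one or two entries of $U$. Hence
\begin{equation}\label{structure}
N(U)=B(U)\,DU,\qquad\text{with $B$ a matrix of polynomials of degree at most $2$ and } B(0)=0.
\end{equation}
This is the only property of $N$ used in the estimates. Let $\LP$ act on the first component of a quadruple, and let $\dv$ take the divergence of the first component; both leave the other three components unchanged. After elimination of the pressure, \eqref{sys} reads
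\begin{equation}\label{ode}
\partial_tU=F(U):=\cL U+\LP\big(\dv N(U)-v\cdot\nabla U\big).
\end{equation}

Call $U=(v,Q,R,P)\in L^2$ \emph{admissible} if $\nabla\cdot v=0$, $R=\nabla Q$, and $Q,P$ take values in $S_0^{(d)}$. Let $X$ be the linear space of admissible $U$ with $U,DU\in H^s$. For $U\in X$ we have $\|\nabla U\|_{s-1}\lesssim\|DU\|_s$. Thus \eqref{structure} and \eqref{prod} give
\begin{equation}\label{size}
\begin{gathered}
\|N(U)\|_s+\|v\cdot\nabla U\|_{s-1}\lesssim\big(\|U\|_s+\|U\|_s^2\big)\|DU\|_s,\\
\|F(U)\|_{s-1}\lesssim\big(1+\|U\|_s^2\big)\|DU\|_s .
\end{gathered}
\end{equation}
Moreover $F(U)$ is admissible, since $A$ and $G$ are symmetric and traceless and the third component of $F(U)$ is the gradient of the second.

Strong solutions on $[0,T]$ therefore correspond exactly to admissible solutions of \eqref{ode} with $U\in L^\infty(0,T;H^s)$ and $DU\in L^2(0,T;H^s)$. The pressure gradient is recovered by applying $I-\LP$ to the first line of \eqref{sys}. By \eqref{size}, such a solution belongs to $H^1(0,T;L^2)\subset C([0,T];L^2)$.

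For two constants $\theta,\gamma>0$, consider the quadratic form
\[
\cE(U)=\theta|v|^2+J|P|^2+L|R|^2+a|Q|^2+\gamma\big(2J\,P:Q+\mu_1|Q|^2\big),
\]
and the associated symmetric bilinear form $\cE(U,V)$. Put
\[
(U,V)_\sigma=\int_{\R^d}\cE(\Lambda^\sigma U,\Lambda^\sigma V)\,\dd x .
\]

\begin{lemma}\label{lem:linear}
Under the assumptions of Theorem~\ref{thm:main} there are $\theta,\gamma,\kappa>0$ such that $\cE$ is positive definite and
\[
(\cL U,U)_0\leq-\kappa\|DU\|_0^2\qquad\text{for all }U\in X.
\]
\end{lemma}

\begin{proof}
Write $\cL U=(\bar v,P,\nabla P,\bar P)$. By the definition of $\cE$,
\[
(\cL U,U)_0=\int\Big(\theta\,\bar v\cdot v+J\bar P:(P+\gamma Q)+L\nabla P:R+(a+\gamma\mu_1)P:Q+\gamma J|P|^2\Big).
\]
Since $\nabla\cdot v=0$, we have $\|\nabla v\|_0^2=2\|A\|_0^2$. Integration by parts gives
\begin{align*}
\int\bar v\cdot v&=-\int\Big(\beta_4|A|^2+\tfrac{\mu_2}{2}A:P\Big),\\
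\int J\bar P:(P+\gamma Q)&=-\int\Big(LR:(\nabla P+\gamma R)+\big(aQ+\mu_1P-\tfrac{\tilde\mu_2}{2}A\big):(P+\gamma Q)\Big).
\end{align*}
Hence $(\cL U,U)_0=-\int(q_0+\gamma q_1)$, where
\[
q_0=\theta\beta_4|A|^2+\tfrac{\theta\mu_2-\tilde\mu_2}{2}A:P+\mu_1|P|^2,\qquad
q_1=L|R|^2+a|Q|^2-J|P|^2-\tfrac{\tilde\mu_2}{2}A:Q .
\]
The form $q_0$ is positive definite in $(A,P)$ when $(\theta\mu_2-\tilde\mu_2)^2/\theta<16\beta_4\mu_1$. The infimum of the left side over $\theta>0$ is $4\max(0,-\mu_2\tilde\mu_2)$, so by \eqref{cond} we can fix such a $\theta$. Next,
\[
q_1\geq L|R|^2+\tfrac a2|Q|^2-J|P|^2-\tfrac{\tilde\mu_2^2}{8a}|A|^2 .
\]
Thus, for small $\gamma>0$, the form $q_0+\gamma q_1$ is positive definite in $(A,Q,R,P)$. The form $\cE$ is also positive definite for small $\gamma$, because it is so for $\gamma=0$.
\end{proof}

\section{Global strong solutions}\label{sec:global}

We fix $\theta,\gamma,\kappa$ as in Lemma~\ref{lem:linear}. In this section the Sobolev norms of quadruples such as $U$ and $F(U)$ are computed with $\cE$, that is, $\|U\|_\sigma^2=(U,U)_\sigma$. They are equivalent to the usual ones. The norms of $DU$ and $N(U)$ are unchanged.

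The form $\cE$ has constant coefficients and involves $v$ only through $\theta|v|^2$. Hence $\LP$ may be dropped in a product with an admissible $V$. Moreover, integration by parts gives, for $U,V\in X$ and $\sigma\in\{0,s\}$,
\begin{equation}\label{parts}
(v\cdot\nabla V,V)_0=0,\qquad |(\dv N,V)_\sigma|\lesssim\|N\|_\sigma\|DV\|_\sigma ,
\end{equation}
where $N\in H^{\sigma+1}$ is any quadruple of the same shape as $N(U)$.

\subsection{A priori estimates}

\begin{proposition}\label{prop:apriori}
There is $\rho\in(0,1]$ such that the following holds for all $U\in X$ with $\|U\|_s\leq\rho$.
\begin{enumerate}
\item[(i)] If $U\in H^\infty$, then $(F(U),U)_s\leq-\frac\kappa2\|DU\|_s^2$.
\item[(ii)] For every $\tU\in X$,
\[
\big(F(U)-F(\tU),U-\tU\big)_0\leq K(\tU)\,\|U-\tU\|_0^2,
\]
where $K(\tU)=C\big(1+\|\tU\|_s^2\big)\big(1+\|D\tU\|_s^2\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
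(i) Lemma~\ref{lem:linear}, applied to $\Lambda^sU$, gives $(\cL U,U)_s\leq-\kappa\|DU\|_s^2$. By \eqref{parts} and \eqref{size},
\[
|(\dv N(U),U)_s|\lesssim\rho\|DU\|_s^2 .
\]
By \eqref{parts} with $V=\Lambda^sU$ and by \eqref{comm},
\[
|(v\cdot\nabla U,U)_s|\lesssim\|\nabla v\|_s\|\nabla U\|_{s-1}\|U\|_s\lesssim\rho\|DU\|_s^2 .
\]
The sum of the three terms is at most $(C\rho-\kappa)\|DU\|_s^2$, and we take $\rho$ small.

(ii) Let $V=U-\tU$ and $m=(1+\|\tU\|_s)\|D\tU\|_s$. We have
\begin{align*}
v\cdot\nabla U-\tilde v\cdot\nabla\tU&=v\cdot\nabla V+(v-\tilde v)\cdot\nabla\tU,\\
N(U)-N(\tU)&=B(U)\,DV+\big(B(U)-B(\tU)\big)D\tU .
\end{align*}
The term $v\cdot\nabla V$ is orthogonal to $V$. The last inequality in \eqref{prod} gives
\[
\|(v-\tilde v)\cdot\nabla\tU\|_0\lesssim\|v-\tilde v\|_1\|\nabla\tU\|_{s-1}\lesssim m\big(\|V\|_0+\|DV\|_0\big).
\]
By \eqref{structure} we have the pointwise bounds $|B(U)|\lesssim\rho$ and $|B(U)-B(\tU)|\lesssim(1+|\tU|)|V|$. Since $H^s\subset L^\infty$, it follows that
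\[
\|N(U)-N(\tU)\|_0\lesssim\rho\|DV\|_0+m\|V\|_0 .
\]
Lemma~\ref{lem:linear} and \eqref{parts} now yield
\[
\big(F(U)-F(\tU),V\big)_0\leq(C\rho-\kappa)\|DV\|_0^2+Cm\|V\|_0\big(\|V\|_0+\|DV\|_0\big).
\]
If $C\rho\leq\kappa/2$, Young's inequality bounds the right side by a constant times $(1+m^2)\|V\|_0^2$.
\end{proof}

\subsection{Strong solutions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U_0=(v_0,Q_0,\nabla Q_0,\dot Q_0)$. Its norm $\|U_0\|_s$ is comparable to $\eta_0$, and we choose $\varepsilon_0$ so that $\|U_0\|_s<\rho$.

\smallskip
\noindent\textbf{Existence part.}
Let $\Pi_n$ be the Fourier projection onto $\{|\xi|\leq n\}$, and let $X_n$ be the space of admissible $U$ with $\Pi_nU=U$. This is a closed subspace of $L^2$, contained in $X\cap H^\infty$, on which all Sobolev norms are equivalent. The map $\Pi_nF$ sends $X_n$ to itself. It is a continuous polynomial map, hence Lipschitz on bounded sets. So the ordinary differential equation
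\[
\partial_tU_n=\Pi_nF(U_n),\qquad U_n(0)=\Pi_nU_0,
\]
has a maximal solution in $X_n$. As long as $\|U_n\|_s\leq\rho$, Proposition~\ref{prop:apriori}(i) gives
\[
\frac{\dd}{\dd t}\|U_n\|_s^2=2(F(U_n),U_n)_s\leq-\kappa\|DU_n\|_s^2 .
\]
The norm therefore never reaches $\rho$, the solution is global, and
\begin{equation}\label{uniform}
\sup_{t\geq0}\|U_n(t)\|_s\leq\|U_0\|_s,\qquad \kappa\int_0^\infty\|DU_n\|_s^2\,\dd t\leq\|U_0\|_s^2 .
\end{equation}

Write $\partial_tU_n=F(U_n)+r_n$, with $r_n=(\Pi_n-I)F(U_n)$. Since $\|r_n\|_0\leq n^{1-s}\|F(U_n)\|_{s-1}$, the bounds \eqref{size} and \eqref{uniform} show that $r_n\to0$ in $L^2(\R_+;L^2)$. By Proposition~\ref{prop:apriori}(ii),
\[
\frac{\dd}{\dd t}\|U_n-U_l\|_0^2\leq\big(2K(U_l)+1\big)\|U_n-U_l\|_0^2+\|r_n-r_l\|_0^2 .
\]
Also $\int_0^TK(U_l)\,\dd t\lesssim1+T$ by \eqref{uniform}, and $\Pi_nU_0\to U_0$ in $L^2$. Gronwall's lemma shows that $(U_n)$ is a Cauchy sequence in $C([0,T];L^2)$ for every $T$. Its limit $U$ is admissible and $U(0)=U_0$. By lower semicontinuity of the norms, $U$ satisfies \eqref{uniform}, and this is the estimate \eqref{bound}.

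Fix $\sigma\in(d/2,s)$. By interpolation, $U_n\to U$ in $C([0,T];H^\sigma)$, and $H^\sigma\subset H^1\cap L^\infty$. Hence $v_n\cdot\nabla U_n\to v\cdot\nabla U$ and $B(U_n)DU_n\to B(U)DU$ in $C([0,T];L^2)$. It follows that $F(U_n)\to F(U)$ in $C([0,T];H^{-1})$. Thus $U$ solves \eqref{ode}, and $(v,Q)$ is a global strong solution.

\smallskip
\noindent\textbf{Uniqueness part.}
Let $\tU$ correspond to any strong solution on $[0,T]$ with the same data. Then $K(\tU)\in L^1(0,T)$ and $U-\tU\in H^1(0,T;L^2)$. Since $\|U\|_s\leq\rho$, Proposition~\ref{prop:apriori}(ii) gives, for almost every $t$,
\[
\frac{\dd}{\dd t}\|U-\tU\|_0^2\leq2K(\tU)\|U-\tU\|_0^2 .
\]
Gronwall's lemma yields $\tU=U$.
\end{proof}

\section{Shear waves}\label{sec:shear}

Here we use the usual Sobolev norms. The bounds \eqref{size} remain available, as they do not depend on \eqref{cond}.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
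Suppose that \eqref{cond} fails and that such constants $\varepsilon_0,C$ exist.

\smallskip
\noindent\textbf{Step 1: linearization.}
Fix an admissible $V_0\in H^s$. For small $h>0$ let $U^h$ be a global solution with datum $hV_0$ that satisfies \eqref{bound}. By \eqref{size}, the functions $V^h=U^h/h$ are bounded in $H^1(0,T;L^2)$ for each $T$, and $\partial_tV^h-\cL V^h=O(h)$ in $L^2(\R_+;L^2)$. A weak limit $V$ as $h\to0$ therefore satisfies
\begin{equation}\label{linbound}
\partial_tV=\cL V,\qquad V(0)=V_0,\qquad \int_0^\infty\|DV\|_s^2\,\dd t\lesssim\|V_0\|_s^2 .
\end{equation}
After a Fourier transform the linear equation is an ordinary differential equation at each frequency, so its solution is unique.

\smallskip
\noindent\textbf{Step 2: the dispersion relation.}
Let $k=|\xi|>0$, let $w$ be a unit vector orthogonal to $\xi$, and put $M=(w\otimes\xi+\xi\otimes w)/k$. Consider the wave
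\[
v=e^{\lambda t+ix\cdot\xi}\,\frac{i\mu_2k\lambda}{2\lambda+\beta_4k^2}\,w,\qquad Q=e^{\lambda t+ix\cdot\xi}M,\qquad R=\nabla Q,\qquad P=\lambda Q .
\]
Since $M\xi=kw$, it satisfies the first three equations of $\partial_tV=\cL V$. It satisfies the fourth if
\[
J\lambda^2+\mu_1\lambda+Lk^2+a+\frac{\mu_2\tilde\mu_2k^2\lambda}{4(2\lambda+\beta_4k^2)}=0 .
\]
With $\lambda=kz$ and $\tau=1/k$ this becomes
\[
Jz^2+L+\tau z\Big(\mu_1+\frac{\mu_2\tilde\mu_2}{4(\beta_4+2\tau z)}\Big)+a\tau^2=0 .
\]
For $\tau=0$ there is a simple root $z=i\sqrt{L/J}$. The implicit function theorem gives, for large $k$, a smooth branch
\[
\lambda(k)=ik\sqrt{L/J}-\frac1{2J}\Big(\mu_1+\frac{\mu_2\tilde\mu_2}{4\beta_4}\Big)+O(1/k).
\]
Because \eqref{cond} fails, $\operatorname{Re}\lambda(k)\geq-C/k$.

\smallskip
\noindent\textbf{Step 3: superposition.}
For large $n$, integrate these waves over $\xi$ in the unit ball centred at $(n,0,\dots,0)$, with $w$ depending continuously on $\xi$, and take the real part. We obtain a nonzero admissible solution $V$ of the linear equation with
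\[
\|DV(t)\|_s\gtrsim\|V(t)\|_s\geq e^{-Ct/n}\|V(0)\|_s .
\]
The first inequality holds because $|\xi|\geq1$ on the Fourier support of $V$. Hence $\int_0^\infty\|DV\|_s^2\,\dd t\gtrsim n\|V(0)\|_s^2$, which contradicts \eqref{linbound} for large $n$.
\end{proof}

\section{Some open problems}\label{sec:open}

\begin{itemize}
\item \textbf{Vanishing effective friction.} When $4\beta_4\mu_1+\mu_2\tilde\mu_2=0$, Proposition~\ref{prop:sharp} rules out the estimate \eqref{bound}, but it does not rule out global existence. Do small data still give global solutions?

\smallskip
\item \textbf{The case $a\leq0$.} Lemma~\ref{lem:linear} uses $a>0$ to control $Q$ itself. Our argument does not address the question of global existence for negative $a$ raised in \cite{DZ}, nor the borderline case $a=0$.
\end{itemize}

\section*{Appendix}

\begin{lemmaA}
Let $d\geq2$ and $s>d/2$. If $0\leq\sigma\leq\min(\alpha,\beta)$ and $\alpha+\beta=s+\sigma$, then
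\[
\|fg\|_\sigma\lesssim\|f\|_\alpha\|g\|_\beta .
\]
In particular \eqref{prod} holds. The commutator estimate \eqref{comm} holds as well.
\end{lemmaA}

\begin{proof}
If $|\eta|\leq|\zeta|$, then
\[
\jp{\zeta+\eta}^\sigma\leq2^\sigma\jp{\zeta}^\alpha\jp{\zeta}^{\sigma-\alpha}\leq2^\sigma\jp{\zeta}^\alpha\jp{\eta}^{\beta-s}.
\]
If $|\zeta|\leq|\eta|$, the symmetric bound holds. Young's convolution inequality therefore gives
\[
\|fg\|_\sigma\lesssim\|f\|_\alpha\big\|\jp{\cdot}^{\beta-s}\hat g\big\|_{L^1}+\big\|\jp{\cdot}^{\alpha-s}\hat f\big\|_{L^1}\|g\|_\beta .
\]
The product estimate follows from the Cauchy--Schwarz inequality, since $\jp{\cdot}^{-s}\in L^2$.

For \eqref{comm}, the mean value theorem gives
\[
\big|\jp{\zeta+\eta}^s-\jp{\eta}^s\big|\lesssim|\zeta|\big(\jp{\zeta}^{s-1}+\jp{\eta}^{s-1}\big).
\]
Define $g$ and $h$ by $\hat g(\zeta)=|\zeta||\hat v(\zeta)|$ and $\hat h(\eta)=|\eta||\hat f(\eta)|$. The Fourier transform of the commutator is then bounded pointwise by a constant times that of $(\Lambda^{s-1}g)h+g\Lambda^{s-1}h$. We apply the product estimate with $\sigma=0$, taking $(\alpha,\beta)=(1,s-1)$ for the first term and $(\alpha,\beta)=(s,0)$ for the second. Both have $L^2$ norm at most $C\|g\|_s\|h\|_{s-1}=C\|\nabla v\|_s\|\nabla f\|_{s-1}$.
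\end{proof}

\end{document}
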